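# A short proof of Hölder continuity for the stochastic wave equation in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Huang and Nualart proved Hölder continuity in space and time for the nonlinear stochastic wave equation on $\mathbb R^3$, under four conditions on increments of the noise covariance. We give a short proof of their theorems and show that three of the four conditions are unnecessary. Regularity in space follows from one triangle inequality and Gronwall's lemma. Regularity in time then follows from regularity in space, through a mean value identity that amounts to $\sin 2a=2\sin a\cos a$.

## 1. Setting and results

### The equation

On $[0,T]\times\mathbb R^3$ consider
$$(\partial_t^2-\Delta)u=\sigma(t,x,u)\,\dot W+b(t,x,u),\qquad u(0,\cdot)=v_0,\quad \partial_tu(0,\cdot)=\bar v_0 .$$

Write $\hat m(\xi)=\int e^{-i\xi\cdot y}\,m(dy)$. We call a real, locally integrable function $k$ a *covariance* if there is a nonnegative tempered measure $\mu_k$ such that $\int k\varphi\,dz=\int\hat\varphi\,d\mu_k$ for all Schwartz functions $\varphi$. A covariance may change sign. For any measurable function $k$, put
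$$J(k,r)=\int_{|z|\le r}\frac{|k(z)|}{|z|}\,dz .$$

The standing assumptions are those of Hu, Huang and Nualart [HHN].

* The Gaussian noise $\dot W$ is white in time. Its spatial covariance $f$ satisfies $f\ge0$ and $J(f,1)<\infty$. We write $\mu=\mu_f$.
* The coefficients $\sigma$ and $b$ are Lipschitz in $(x,u)$ and bounded by $C(1+|u|)$, uniformly in $t$.
* We have $v_0\in C^2$, and $v_0,\nabla v_0,\bar v_0$ are bounded. The functions $\Delta v_0$ and $\bar v_0$ are Hölder continuous of orders $\gamma_1,\gamma_2\in(0,1]$. We write $\gamma_0=\min(\gamma_1,\gamma_2)$.

Let $u$ be the mild solution, recalled in Section 2, and let $\|\cdot\|_q$ be the norm of $L^q(\Omega)$. We say that Space$(\kappa)$, respectively Time$(\kappa)$, holds if for every $q\ge2$
$$\|u(t,x)-u(t,y)\|_q\le C|x-y|^\kappa,\qquad\text{respectively}\qquad \|u(t,x)-u(t',x)\|_q\le C|t-t'|^\kappa ,$$
uniformly in $t,t'\in[0,T]$ and $x,y\in\mathbb R^3$. The moments of $u$ are bounded, so each property implies the same property for smaller $\kappa$.

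### Known results

Dalang and Sanz-Solé [DS] found the optimal Hölder exponents for covariances of Riesz type. Conus and Dalang [CD] treated affine $\sigma$ in higher dimensions. The results for general $f$ and Lipschitz $\sigma$ are due to [HHN], whose arXiv numbering we follow.

Their conditions involve exponents $\gamma,\alpha,\nu,\rho_1\in(0,1]$ and $\rho_2\in(0,2]$. Put
$$f_w=2f-f(\cdot+w)-f(\cdot-w),\qquad F(a,a')=f(a\theta+a'\theta')\quad(\theta,\theta'\in S^2).$$

* **(S0)** $J(f(\cdot+w)-f,\,2T)\le C|w|^\gamma$ for all $w$.
* **(S1)** $J(f_w,2T)\le C|w|^{2\alpha}$ for all $w$.
* **(S2)** $|\xi|^{2\alpha}\mu=\mu_g$ for some covariance $g\ge0$, and $\int(1+|\xi|^{2-2\alpha})^{-1}\mu(d\xi)<\infty$.
* **(T0)** $J(f,h)\le Ch^\nu$ for $0<h\le 2T$.
* **(T1)** For $0<h\le1$,
$$\int_0^T\!\!\iint|F(s+h,s+h)-F(s,s+h)|\,s\,d\theta\,d\theta'\,ds\le Ch^{\rho_1}.$$
* **(T2)** For $0<h\le1$,
$$\int_0^T\!\!\iint|F(s+h,s+h)-F(s+h,s)-F(s,s+h)+F(s,s)|\,s^2\,d\theta\,d\theta'\,ds\le Ch^{\rho_2}.$$

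The main results of [HHN] are the following.

* Theorem 3.1: (S0) and (S1) imply Space$(\min(\gamma_0,\gamma,\alpha))$. Their $\gamma'$ is our $2\alpha$.
* Theorem 3.2: (S2) implies Space$(\min(\gamma_0,\alpha))$.
* Theorem 4.1: Space$(\kappa_1)$, (T0), (T1) and (T2) imply Time$(\kappa)$ for
$$\kappa<\kappa_2:=\min\Big(\gamma_0,\ \kappa_1,\ \frac{1+\nu}2,\ \frac{\rho_1+\kappa_1}2,\ \frac{\rho_2}2\Big).$$

Their Corollary 4.2 deduces Hölder continuity of the sample paths by Kolmogorov's criterion.

Each of the three proofs expands the quadratic variation of an increment into four terms and estimates them separately. To our knowledge this has remained the simplest method. It is followed in [DV] and [MS], and in 2026 by Huang and Tao [HT], who assume versions of (S0), (S1), (T0), (T1) and (T2).

### What is new

**Theorem 1.** *Either of (S1) and (S2) implies* Space$(\min(\gamma_0,\alpha))$.

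**Theorem 2.** *Assume* Space$(\kappa_1)$, *and assume (T0) for some $\nu\in[0,1]$. Then* Time$(\kappa)$ *holds for every $\kappa\in(0,1)$ with $\kappa\le\min(\gamma_0,\kappa_1,\frac{1+\nu}2)$.*

**Corollary 3.** *Under (S1) alone, or (S2) alone, $u$ has a version that is locally Hölder continuous in $(t,x)$ of every order less than $\min(\gamma_0,\alpha)$.*

These statements contain the results of [HHN] listed above. Conditions (S0), (T1) and (T2) are no longer needed, and (T0) is automatic in Corollary 3. The proofs of Theorems 1 and 2 occupy Sections 2–4. They use no four-term expansion, and the proof in time uses no increments of $f$.

*The endpoint in time.* The printed statement of [HHN, Theorem 4.1] bounds the $q$-th moment by $C|t-t'|^{\kappa_2}$. Its proof gives the stronger conclusion quoted above. One might also read the statement as claiming Time$(\kappa_2)$. Theorem 2 gives this whenever $\kappa_2<1$. The appendix settles the remaining case $\kappa_2=1$, which the proof in [HHN] does not reach.

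## 2. Preliminaries

Fix $q\ge2$. Constants $C$ may depend on $q$, $T$, the exponents and the data. For a measurable random field $Y$ on $\mathbb R^3$, put
$$[Y]=\sup_y\|Y(y)\|_q .$$
Let $\tau_x$ denote translation by $x$ of functions and measures, so that $\tau_xY=Y(\cdot-x)$.

Let $A_r$ be the uniform probability measure on the sphere $|y|=r$. The wave kernel is $G_r=rA_r$ for $r>0$, and we set $G_r=0$ for $r\le0$. For $r\ge0$ we have $\hat G_r(\xi)=\sin(r|\xi|)/|\xi|$.

**Stochastic integrals.** For a covariance $k$ and a finite signed measure $m$ with compact support, possibly random, put
$$|m|_k^2=\int|\hat m|^2\,d\mu_k,\qquad N_k(m)=\big\|\,|m|_k\,\big\|_q .$$
Both quantities are translation invariant and satisfy Minkowski's inequality. For real $\varphi\in C_c^\infty$ we have $|\varphi|_k^2=\iint k(y-z)\varphi(y)\varphi(z)\,dy\,dz$.

The noise is a cylindrical Wiener process on the completion $U$ of $C_c^\infty$ under $|\cdot|_f$; see [DQ]. If $|m|_f<\infty$, the mollifications of $m$ converge to $m$ in this norm by dominated convergence, so $m\in U$. For predictable integrands, the inequalities of Burkholder and Minkowski give
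$$\Big\|\int_0^Tm_s\,dW_s\Big\|_q^2\le C\int_0^TN_f(m_s)^2\,ds. \tag{1}$$
We also use the stochastic Fubini theorem [DZ, Chapter 4]: the stochastic integral commutes with averaging over a parameter, provided the integrands are jointly measurable, predictable and bounded in $L^2(\Omega\times[0,T];U)$.

**The solution.** Write $u_t=u(t,\cdot)$, $Z_s=\sigma(s,\cdot,u_s)$ and $B_s=b(s,\cdot,u_s)$. The mild solution is the predictable field $u=V+X$, where $V_t=\partial_t(G_t*v_0)+G_t*\bar v_0$ and
$$X_t(x)=\int_0^T Z_s\,\tau_xG_{t-s}\;dW_s+\int_0^T(G_{t-s}*B_s)(x)\,ds. \tag{2}$$
We use (2) for all $t\le T$, so $X_t=0$ for $t\le0$.

As in [HHN], we start from the standard existence theorem [DQ, Theorem 4.3], whose Picard iteration is unchanged when the coefficients depend on $(t,x)$. It gives a unique solution with $\sup_t[u_t]<\infty$. Hence $[Z_s]$ and $[B_s]$ are bounded.

Kirchhoff's formula and the divergence theorem give
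$$V_t(x)=\int(v_0+t\bar v_0)(x+t\theta)\,A_1(d\theta)+\frac{t^2}{4\pi}\int_{|y|<1}\Delta v_0(x+ty)\,dy .$$
The function $\Delta v_0$ is bounded, because it is Hölder continuous and its averages over unit balls are bounded by $3\sup|\nabla v_0|$. So $V$ is bounded and $\gamma_0$-Hölder continuous on $[0,T]\times\mathbb R^3$. It remains to study $X$, for which we need one estimate.

**Lemma 4.** *For every covariance $k$, every random field $Y$ with $[Y]<\infty$, and all $x\in\mathbb R^3$ and $r>0$,*
$$N_k(Y\,\tau_xG_r)^2\le[Y]^2\,J(k,2r).$$

*Proof.* We may take $x=0$. If $\theta,\theta'$ are independent and uniform on $S^2$, then $\theta\cdot\theta'$ is uniform on $[-1,1]$, by Archimedes' theorem. So $|r\theta+r\theta'|^2$ is uniform on $[0,4r^2]$. Therefore the radial measure $G_r*G_r$ has density $\mathbf 1_{\{|z|\le2r\}}/(8\pi|z|)$.

Let $\psi_\varepsilon$ be a smooth radial probability density supported in $|z|\le\varepsilon$, and put $\varphi=(YG_r)*\psi_\varepsilon$. Then $\|\varphi(y)\|_q\le[Y]\,(G_r*\psi_\varepsilon)(y)$. By the inequalities of Minkowski and Cauchy–Schwarz,
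$$
\begin{aligned}
N_k(\varphi)^2&\le\iint|k(y-z)|\,\|\varphi(y)\|_q\,\|\varphi(z)\|_q\,dy\,dz\\
&\le[Y]^2\int|k|\;(G_r*G_r*\psi_\varepsilon*\psi_\varepsilon)\,dz\ \le\ [Y]^2J(k,2r+2\varepsilon).
\end{aligned}
$$
The last step holds because radial averaging does not increase the superharmonic function $1/|z|$. As $\varepsilon\to0$, $\hat\varphi$ tends pointwise to $\widehat{YG_r}$. Fatou's lemma finishes the proof. ∎

## 3. Regularity in space: proof of Theorem 1

Since $[u_t]$ is bounded, it suffices to treat a fixed shift $w$ with $|w|\le1$.

**Step 1: translating a weighted sphere.** For $m=Y\,\tau_xG_r$ with $0<r\le T$, we claim that
$$N_f(\tau_wm-m)\le C\,[Y]\,|w|^\alpha. \tag{3}$$
The starting point is
$$|\tau_wm-m|_f^2=\int|\hat m(\xi)|^2\,(2-2\cos w\cdot\xi)\,\mu(d\xi).$$

Assume (S1). The measure $(2-2\cos w\cdot\xi)\mu$ is $\mu_{f_w}$, so (3) is Lemma 4 with $k=f_w$.

Assume (S2). The same measure is at most $4|w|^{2\alpha}\mu_g$, so (3) is Lemma 4 with $k=g$, provided $J(g,2T)<\infty$. This finiteness follows from (S2) and the classical identity
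$$\int k(z)\,\frac{e^{-|z|/h}}{4\pi|z|}\,dz=\int\frac{\mu_k(d\xi)}{h^{-2}+|\xi|^2}, \tag{4}$$
valid for covariances $k\ge0$ and $h>0$. To obtain (4), test $k$ against the Gaussian with Fourier transform $e^{-s|\xi|^2}$ and integrate against $e^{-s/h^2}ds$ over $s>0$.

**Step 2: Gronwall's lemma.** Put $D(t)=\sup_{0\le s\le t}[u_s-\tau_wu_s]$. This function is bounded and nondecreasing. Since $\sigma$ and $b$ are Lipschitz,
$$[Z_s-\tau_wZ_s]+[B_s-\tau_wB_s]\le C\big(|w|+D(s)\big).$$

Let $m_s=Z_s\,\tau_xG_{t-s}$. The stochastic integrand of $X_t(x+w)-X_t(x)$ is
$$Z_s\,\tau_{x+w}G_{t-s}-m_s=(Z_s-\tau_wZ_s)\,\tau_{x+w}G_{t-s}+(\tau_wm_s-m_s). \tag{5}$$
Apply the triangle inequality for $N_f$. The first term contributes at most $C(|w|+D(s))$, by Lemma 4 with $k=f$. The second contributes at most $C|w|^\alpha$, by (3).

The drift integrand of $X_t(x+w)-X_t(x)$ has $L^q$ norm at most $T[B_s-\tau_wB_s]$. Using (1) and the regularity of $V$, we obtain
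$$D(t)^2\le C|w|^{2\min(\gamma_0,\alpha)}+C\int_0^tD(s)^2\,ds .$$
Gronwall's lemma gives $D(T)\le C|w|^{\min(\gamma_0,\alpha)}$. ∎

The idea of moving the increment from $G$ onto $Z$ and $f$ comes from [DS] and [HHN]. Those proofs in effect expand the square of (5). Condition (S0) serves only to bound the cross terms, which the triangle inequality avoids.

## 4. Regularity in time: proof of Theorem 2

**Step 1: a mean value identity.** For $h>0$ and $r\in\mathbb R$, put
$$K_r=A_h*G_r-2A_{2h}*G_{r-h}+A_h*G_{r-2h}.$$
Then
$$K_r=0\quad\text{unless}\quad 0<r<2h. \tag{6}$$
For $r\le0$ all three terms vanish. For $r\ge2h$, take Fourier transforms and write $a=|\xi|$:
$$\frac{\sin ha}{ha}\cdot\frac{\sin ra+\sin((r-2h)a)}{a}
=\frac{2\sin ha\,\cos ha}{ha}\cdot\frac{\sin((r-h)a)}{a}
=2\,\frac{\sin2ha}{2ha}\cdot\frac{\sin((r-h)a)}{a}.$$

**Step 2: second differences.** Fix $t\in[0,T]$ and $x\in\mathbb R^3$. For $h>0$ let
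$$R=\big(A_h*X_t-2A_{2h}*X_{t-h}+A_h*X_{t-2h}\big)(x).$$
By (2) and the stochastic Fubini theorem, which applies by Lemma 4,
$$R=\int_0^TZ_s\,\tau_xK_{t-s}\;dW_s+\int_0^T(K_{t-s}*B_s)(x)\,ds .$$
By (6), only the values $r=t-s$ between $0$ and $\ell=\min(2h,T)$ contribute.

For such $r$, each of the three convolutions in $K_r$ is an average of translates of a kernel $G_{r'}$ with $r'\le r$. So $K_r$ has total variation at most $4r$. Also, Minkowski's inequality, Lemma 4 and (T0) give
$$N_f(Z_s\,\tau_xK_r)^2\le CJ(f,2r)\le Cr^\nu .$$
Hence, by (1),
$$\|R\|_q\le C\ell^{(1+\nu)/2}+C\ell^2\le Ch^\kappa .$$

Since $\kappa\le\min(\gamma_0,\kappa_1)$, the field $X=u-V$ satisfies $[X_s-\tau_wX_s]\le C|w|^\kappa$ for all $s\le T$ and all $w$. Removing the three spherical averages from $R$ therefore changes it by at most $Ch^\kappa$ in $L^q$. Thus
$$\|X_t(x)-2X_{t-h}(x)+X_{t-2h}(x)\|_q\le Ch^\kappa\qquad\text{for all }h>0. \tag{7}$$

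**Step 3: first differences.** Put $d(h)=X_t(x)-X_{t-h}(x)$. Then (7) says that $\|2d(h)-d(2h)\|_q\le Ch^\kappa$. Since $d$ is bounded in $L^q$, telescoping gives
$$\|d(h)\|_q\le\sum_{j\ge0}2^{-j-1}\big\|2d(2^jh)-d(2^{j+1}h)\big\|_q\le Ch^\kappa\sum_{j\ge0}2^{-j(1-\kappa)} .$$
The series converges because $\kappa<1$. Together with the regularity of $V$, this proves Time$(\kappa)$. ∎

Identity (6) is a finite-difference relative of Ásgeirsson's mean value theorem [As]. Step 3 is Marchaud's classical argument [Ma].

## 5. Consequences

**Proof of Corollary 3.** We first check (T0). Taking $Y=1$ in (3) gives
$$\int(2-2\cos w\cdot\xi)\,\frac{\sin^2(r|\xi|)}{|\xi|^2}\,\mu(d\xi)\le C|w|^{2\alpha}.$$
Let $0<h\le1$. Averaging over the sphere $|w|=h$ and over $r\in(0,T)$ gives
$$\int\Big(1-\frac{\sin(h|\xi|)}{h|\xi|}\Big)\Big(1-\frac{\sin(2T|\xi|)}{2T|\xi|}\Big)\frac{\mu(d\xi)}{|\xi|^2}\le Ch^{2\alpha}.$$
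We have $1-\frac{\sin a}a\ge c\,\frac{a^2}{1+a^2}$ for some $c>0$. So on $|\xi|\ge1$ the integrand is at least a constant times $(h^{-2}+|\xi|^2)^{-1}$. By (4),
$$J(f,h)\le C\int\frac{\mu(d\xi)}{h^{-2}+|\xi|^2}\le Ch^2\mu(\{|\xi|<1\})+Ch^{2\alpha}\le Ch^{2\alpha}.$$

Since $J(f,2T)<\infty$, it follows that (T0) holds with $\nu=\alpha$. As $(1+\alpha)/2\ge\alpha$, Theorems 1 and 2 give Space$(\kappa)$ and Time$(\kappa)$ for all $\kappa<\min(\gamma_0,\alpha)$. Kolmogorov's criterion completes the proof. ∎

The long verifications of (T1) and (T2) in [HHN, Sections 5 and 6] are now unnecessary. We give two examples.

**Riesz kernels.** Let $f=|z|^{-\beta}$ with $0<\beta<2$. Then $\mu=c|\xi|^{\beta-3}d\xi$, and (S2) holds with $g=c'|z|^{-\beta-2\alpha}$ for every $\alpha<1-\beta/2$. Corollary 3 gives every order below $\min(\gamma_0,1-\beta/2)$ in space and time. This is the exponent of [DS].

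**Fractional noise.** Let $f=\prod_{j=1}^3|z_j|^{2H_j-2}$, with $\frac12<H_j<1$ and $\bar\kappa=H_1+H_2+H_3-2>0$. Then $\mu=c\prod_j|\xi_j|^{1-2H_j}d\xi$.

For $0<\alpha_i<\min(H_i-\frac12,\bar\kappa)$, the measure $|\xi_i|^{2\alpha_i}\mu$ corresponds to the covariance $g_i=c_i|z_i|^{-2\alpha_i}f$. This function is locally integrable and homogeneous of degree greater than $-2$, so $J(g_i,2T)<\infty$. Lemma 4 with $k=g_i$ then gives (3), with exponent $\alpha_i$, for $w$ parallel to the $i$-th axis.

Section 3 treats each $w$ separately, so it gives the exponent $\min(\gamma_0,\alpha_i)$ in the $i$-th direction. These three exponents are below $\frac12$, so Theorem 2 with $\nu=0$ gives their minimum in time. With Kolmogorov's criterion, this is [HHN, Theorem 6.1].

## Appendix. The Lipschitz endpoint

This appendix is not used above. We show that the hypotheses of [HHN, Theorem 4.1] give Time$(1)$ when $\kappa_2=1$. In that case $\gamma_0=\kappa_1=1$, and (T2) holds with $\rho_2=2$.

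*The measure $\mu$ is finite.* Let $\lambda=A_{s+h}-A_s$ with $s>0$. By Archimedes' theorem, as in Lemma 4, $\lambda*\lambda$ has a compactly supported density $p$ with $|p(z)|\le C_s/|z|$. The same bound holds for $p*\psi_\varepsilon*\psi_\varepsilon$, and
$$|\lambda*\psi_\varepsilon|_f^2=\int f\,(p*\psi_\varepsilon*\psi_\varepsilon)\,dz .$$
Fatou's lemma on the left and dominated convergence on the right give $|\lambda|_f^2\le\int fp\,dz$. The last integral is the average over $\theta,\theta'$ of the second difference in (T2). Therefore
$$\int_0^Ts^2\,|A_{s+h}-A_s|_f^2\,ds\le Ch^2 .$$
Divide by $h^2$ and let $h\to0$. By Fatou's lemma,
$$\int\mu(d\xi)\int_0^T\Big(\cos(s|\xi|)-\frac{\sin(s|\xi|)}{s|\xi|}\Big)^2ds<\infty .$$
The inner integral tends to $T/2$ as $|\xi|\to\infty$, so $\mu$ is finite.

*The Lipschitz bound.* Suppose that $[Y]\le C$ and $\|Y(y)-Y(z)\|_q\le C|y-z|$. Given $\xi$, choose coordinates in which $\xi=(|\xi|,0,0)$. For $r\ge0$, Archimedes' theorem gives
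$$\widehat{YG_r}(\xi)=\frac1{4\pi}\int_{-r}^r\int_0^{2\pi}e^{-ia|\xi|}\,Y\big(a,\sqrt{r^2-a^2}\cos\phi,\sqrt{r^2-a^2}\sin\phi\big)\,d\phi\,da .$$
For $0\le r\le r'\le T$ it follows, uniformly in $\xi$, that
$$\big\|\widehat{YG_{r'}}(\xi)-\widehat{YG_r}(\xi)\big\|_q\le C(r'-r)+C\int_{-r}^r\Big(\sqrt{r'^2-a^2}-\sqrt{r^2-a^2}\Big)da\le C(r'-r).$$
Here the last integral is at most $\frac\pi2(r'^2-r^2)$, the area of a half annulus. The final bound extends to all $r\le r'\le T$, because $G_r=0$ for $r\le0$.

Take $Y=Z_s(x+\cdot)$, which is allowed by Space$(1)$. Since $\mu$ is finite, Minkowski's inequality gives
$$N_f\big(Z_s\,\tau_x(G_{t'-s}-G_{t-s})\big)\le C|t'-t| .$$
Taking $Y=B_s(x+\cdot)$ and $\xi=0$ gives the same bound for the drift integrand. Now (1), (2) and the regularity of $V$ give Time$(1)$. ∎
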